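# Convergence to Equilibrium for the Fredrickson–Andersen Model on Graphs of Bounded Degree

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the Fredrickson–Andersen $j$-spin facilitated model, and general kinetically constrained models, on graphs of maximum degree $\Delta$. For equilibrium density $q\ge 1-1/(120\Delta^2)$ we prove that the law of the process converges from every initial configuration, and we identify all stationary measures. In the absence of finite stable sets, which is necessary, convergence to equilibrium is exponential if and only if bootstrap percolation from the initial law has uniformly exponential tails. This removes from a theorem of D. De Gaspari (2025) both the expansion hypothesis and the requirement that the initial density $p$ be close to 1, and settles the hyperbolic lattices left open there. We then turn to De Gaspari's conjecture that convergence is exponential whenever $p$ and $q$ exceed the ergodicity threshold. We prove it up to a margin $O(\sqrt{\log d/d})$ on regular trees and hyperbolic lattices of degree $d$, and we disprove it in general. For general constraints, convergence can fail altogether inside the ergodic regime.

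## 1 Introduction

In a kinetically constrained model (KCM), each spin is resampled from a Bernoulli($q$) law, but only when its neighbourhood contains enough facilitating sites. The main example is the $j$-spin facilitated model of Fredrickson and Andersen [FA84], or FA-$j$f, and [HT24a] surveys the field. The Bernoulli product measure $\mu_q$ is reversible. However, the dynamics is not attractive and has many other stationary measures, so it is hard to decide whether the process started from $\mu_p$, $p\ne q$, approaches $\mu_q$.

Convergence was proved for the East model in [CMST10]. For FA-1f with $q$ large it was proved on graphs of polynomial growth in [BCMRT13] and on certain graphs of subexponential growth in [MV19]. On $\mathbb Z^d$, supercritical models with $q$ close to 1 were treated in [Mar20]. The most general result on $\mathbb Z^d$ is [HT24b, Theorem 3.3]. It gives exponential convergence for every update family and every $p$ above the spectral gap threshold, provided $q$ is close enough to 1 *depending on $p$*. Recent results that reach the whole ergodic regime concern finite-volume mixing of oriented models [Chl26; LS26]. Open problems for one-facilitated models are collected in [MST25].

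For cooperative models on general graphs, the closest work is [DG25]. Its Theorem 2.6 gives exponential convergence for FA-$j$f when both $p$ and $q$ are close to 1 and $j$ satisfies one of two expansion conditions. It leaves open the case $j=d-3$ on hyperbolic triangulations of degree $d$, and conjectures that the conclusion holds for all $p,q$ above the ergodicity threshold $q_c$.

We show that, for $q$ above an explicit value depending only on the maximum degree, the long-time behaviour is entirely governed by bootstrap percolation from the initial configuration. The results hold for all monotone constraints and all initial laws, and they strengthen the known ones on $\mathbb Z^d$ too. On trees and hyperbolic lattices of large degree we cover almost all of the conjectured range of $(p,q)$. Two counterexamples show where the conjecture breaks down.

The proofs in [HT24b; DG25] compare the KCM with a contact process, in which zeros may appear anywhere. This discards a useful fact: a zero created by the KCM was unconstrained at birth, so it can only be blocked by *younger* zeros. We use this to dominate such zeros by a random heap of pieces [CF69; Vie86], independently of the initial configuration. We then couple two copies through the same clocks, as in [HT24b], and control their difference by a closed system of moment inequalities, in the spirit of the duality criteria for ergodicity in [Lig05, Chapter III].

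Section 2 contains the definitions and results, and Section 3 applies them to hyperbolic lattices and trees. Section 4 studies the zeros of a single process, Section 5 analyses the coupling, and Section 6 completes the proofs.

## 2 Models and Results

Let $G=(V,E)$ be an infinite connected simple graph with degrees at most $\Delta$, where $\Delta\ge2$. We write $N(x)$ for the set of neighbours of $x$, and $N[x]=N(x)\cup\{x\}$. We abbreviate $S\cup\{y\}$ and $S\setminus\{x\}$ to $S+y$ and $S-x$. We set $\Omega=\{0,1\}^V$, $\mu_p=\mathrm{Ber}(p)^{\otimes V}$ and $\bar q=1-q$, and denote by $\mathbf 1_K\in\Omega$ the indicator of $K\subset V$. We often use that at most $(e\Delta)^m$ connected sets of size $m$ contain a given vertex.

### 2.1 Kinetically constrained models and Bootstrap Percolation

For each $x\in V$, fix a *constraint* $c_x\colon\Omega\to\{0,1\}$ that is nondecreasing and depends only on the spins in $N(x)$. FA-$j$f corresponds to $c_x(\eta)=\mathbb 1\{\sum_{y\sim x}\eta_y\ge j\}$. Any update family on $\mathbb Z^d$ is covered by joining sites within its range.

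**Definition 2.1** (KCM). Each vertex carries an independent Poisson clock of rate 1. Each ring independently receives the mark 1 with probability $q$ (a *1-ring*) and the mark 0 otherwise (a *0-ring*). A ring at $x$ at time $t$ is *legal* if $c_x(\eta(t^-))=1$, and in that case $\eta_x(t)$ is set to its mark. No other changes occur. We write $\eta^\xi$ or $\eta^\nu$ for the process started from a configuration $\xi$ or a law $\nu$.

**Definition 2.2** (Bootstrap Percolation). Set $\omega(0)=\xi$ and $\omega_x(n+1)=\max\{\omega_x(n),c_x(\omega(n))\}$. The *infection time* of $x$ is $\tau_x(\xi)=\inf\{n\mid\omega_x(n)=1\}$, and the *closure* of $\xi$ is $[\xi]=\{x\mid\tau_x(\xi)<\infty\}$. A set $K$ is *closed* if $c_x(\mathbf 1_K)=0$ for all $x\notin K$.

Closed sets are exactly the closures. For a law $\nu$ on $\Omega$, put $\psi_\nu(s)=\sup_x\nu(\tau_x>s)$, and define
$$q_c=\inf\{p\mid [\xi]=V\ \ \mu_p\text{-a.s.}\},\qquad \tilde q_c=\inf\{p\mid\psi_{\mu_p}\text{ decays exponentially}\}.$$
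Clearly $q_c\le\tilde q_c$. The first is the ergodicity threshold of the KCM [CMRT08; DG25]. On Euclidean lattices, the second is the threshold for a positive spectral gap [Har21].

A finite nonempty set $S$ is *stable* if $c_x(\mathbf 1_{V\setminus S})=0$ for all $x\in S$. We consider the condition

**(H)** *There is no finite stable set.*

For FA-$j$f, (H) says that every finite nonempty set has a vertex with at least $j$ neighbours outside it.

Let $\Phi_E$ be the edge expansion constant of $G$. In [DG25], $j$ is called *$\omega$-good* if $j<\Phi_E+1$, or if there is a root such that every vertex has at least $j$ neighbours farther from the root. Each of these conditions implies (H). For the first, average over $S$. For the second, take a vertex of $S$ farthest from the root.

We say that the KCM *relaxes exponentially from $\nu$* if there is $\gamma>0$ such that, for all local functions $f$ and all $t\geq0$,
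$$|\mathbb E[f(\eta^\nu(t))]-\mu_q(f)|\le\gamma^{-1}|\mathrm{supp}f|\,\|f\|_\infty\, e^{-\gamma t}.\tag{2.1}$$
This is the conclusion of [DG25, Theorem 2.6] for $\nu=\mu_p$.

### 2.2 Results

Set
$$q_0=1-\frac1{120\Delta^2}.$$

**Theorem 2.3** (Complete convergence). *Let $q\ge q_0$. For each closed set $K$ there is a reversible measure $\pi_K$, concentrated on $\{\xi\mid[\xi]=K\}$, such that for every $\xi\in\Omega$ the law of $\eta^\xi(t)$ converges weakly to $\pi_{[\xi]}$. The stationary measures are exactly the mixtures of the $\pi_K$. Under (H), $\pi_V=\mu_q$.*

**Theorem 2.4** (Rate of convergence). *Assume (H) and $q\ge q_0$. There is $\gamma=\gamma(\Delta)>0$ such that, for every law $\nu$, local function $f$ and $t\geq0$,*
$$|\mathbb E[f(\eta^\nu(t))]-\mu_q(f)|\le\gamma^{-1}|\mathrm{supp}f|\,\|f\|_\infty\left(e^{-\gamma t}+\psi_\nu(\gamma t)^\gamma\right).\tag{2.2}$$
*Moreover, the KCM relaxes exponentially from $\nu$ if and only if $\psi_\nu$ decays exponentially.*

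**Corollary 2.5** (Product initial laws). *If (H) fails, then $q_c=1$, and for $p\ne q$ the law of $\eta^{\mu_p}(t)$ does not converge to $\mu_q$. If (H) holds, then $\tilde q_c\le1-1/(e\Delta)$ and, for every $q\ge q_0$:*

1. *the law of $\eta^{\mu_p}(t)$ converges to $\mu_q$ for all $p>q_c$;*
2. *the KCM relaxes exponentially from $\mu_p$ for all $p>\tilde q_c$, and for no $p<\tilde q_c$.*

*For any $p_1>\tilde q_c$, the constant in (2.1) can be taken uniform over $p\geq p_1$ and $q\ge q_0$.*

Thus (H) is the weakest hypothesis under which [DG25, Theorem 2.6] can hold, and $\tilde q_c$ is the exact threshold in $p$. In contrast with [HT24b], the range of $q$ does not shrink as $p$ approaches the threshold.

The next result allows $q$ to be far from 1.

**Theorem 2.6** (Large degree). *For every integer $k\ge1$ there is $C_k<\infty$ with the following property. Let $G$ be $d$-regular with $d\ge3$ and $\Phi_E\ge d-2k$. Let $1\le j\le d$ and $\varepsilon=C_k\sqrt{\log d/d}$. Then FA-$j$f satisfies $q_c\ge j/d-\varepsilon$, and it relaxes exponentially from $\mu_p$ whenever $p,q\ge j/d+\varepsilon$. In particular, it does so whenever $p,q\ge q_c+2\varepsilon$.*

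In [DG25] it is conjectured that, for $\omega$-good $j$, FA-$j$f relaxes exponentially from $\mu_p$ for all $p,q\in(q_c,1]$.

**Theorem 2.7** (Counterexamples).

*(a) There is a nonamenable tree of bounded degree on which $j=2$ is $\omega$-good and FA-2f has $q_c\le\frac14$ and $\tilde q_c\ge\frac12$. Hence the conjecture is false.*

*(b) For any $0<p<q<1$ there is a KCM on a nonamenable graph of bounded degree, invariant under a quasi-transitive group, with $\tilde q_c<p$ and a vertex $x$ such that*
$$\sup_{t\ge0}\mathbb P[\eta^{\mu_p}_x(t)=1]<q.$$

Part (a) exploits inhomogeneity of the graph, and it suggests replacing $q_c$ by $\tilde q_c$ in the conjecture. Part (b) shows that for general constraints even this version is false, so $q_0$ cannot be replaced by $\tilde q_c$ in Corollary 2.5. The constraints in (b) are not of FA type. For FA-$j$f itself, we do not settle the corrected conjecture when $\tilde q_c<q<q_0$, outside the range of Theorem 2.6.

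## 3 Hyperbolic lattices and trees: a case study

Let $H(d,f)$ be the tessellation of the hyperbolic plane by $f$-gons with $d$ of them at each vertex, where $(d-2)(f-2)>4$.

**Proposition 3.1.** *FA-$j$f on $H(d,f)$ satisfies (H) if $f=3$ and $j\le d-3$, or if $f\ge4$ and $j\le d-2$.*

*Proof.* Let $k_0=4$ if $f=3$ and $k_0=3$ otherwise. A finite stable set induces a subgraph of minimum degree at least $k_0$. Take an end block of this subgraph, which is 2-connected and contains at most one cut vertex. Let $\Gamma$ be the cycle bounding its outer face. For $v\in\Gamma$, let $k_v\geq2$ be the number of lattice edges at $v$ lying in the closed disc bounded by $\Gamma$. Then $k_v\ge k_0$, with at most one exception.

With $\alpha=\frac12-\frac1f$, Euler's formula for the disc reads
$$\sum_{v\text{ inside }\Gamma}(1-d\alpha)+\sum_{v\in\Gamma}\Big(\frac12-(k_v-1)\alpha\Big)=1.$$
All terms on the left are nonpositive, except possibly one that is at most $1/f$. This is a contradiction. $\square$

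For larger $j$ there are finite stable sets [STBT10]. Corollary 2.5 therefore completes the picture on hyperbolic lattices for $q\geq q_0$, including the case $f=3$, $j=d-3$ left open in [DG25]. We do not know whether $q_c=\tilde q_c$ on these lattices.

On the $d$-regular tree with $j<d$ the two thresholds do coincide, by the standard recursion (see [BPP06]). Let $u_n$ be the probability that a non-root vertex is uninfected at time $n$ when every vertex uses only its $d-1$ children. Then
$$u_0=1-p,\qquad u_{n+1}=(1-p)F(u_n),\qquad F(u)=\mathbb P[\mathrm{Bin}(d-1,u)\ge d-j].$$
At any density $p'>q_c$ we have $u_n\to0$, which forces $(1-p')F(u)<u$ on $(0,1]$. At density $p>p'$ we then get $\psi_{\mu_p}(n)\le u_n\le(\frac{1-p}{1-p'})^n$. So on regular trees the conjecture holds for all $p>q_c$ and $q\ge q_0$.

Finally, Theorem 2.6 applies to regular trees with $k=1$. It applies to all hyperbolic lattices with $k=3$, since a planar graph on $m$ vertices has at most $3m$ edges.

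## 4 Old and new zeros

### 4.1 Preliminaries

A *chain* from $(y,s)$ towards time $t$ is a sequence of rings at successively adjacent vertices, the first at $y$, whose times lie between $s$ and $t$ and move monotonically from $s$ to $t$. Both $s<t$ and $s>t$ are allowed. The maximal length $\ell_y(s,t)$ of such a chain satisfies
$$\mathbb P[\ell_y(s,t)\ge k]\le(\Delta|t-s|)^k/k!.\tag{4.1}$$

**Lemma 4.1.** *If $\eta_y(s)=1$, then $\tau_y(\eta(t))\le\ell_y(s,t)$. In particular, $[\eta(t)]=[\eta(0)]$ almost surely.*

*Proof.* We use induction on $\ell_y(s,t)$. If $\eta_y(t)=0$, then $y$ has a legal ring at some time $s'$ between $s$ and $t$. The neighbours $z$ with $\eta_z(s')=1$ suffice to satisfy the constraint at $y$, and they have $\ell_z(s',t)<\ell_y(s,t)$. $\square$

For $K$ closed and $S\subset K$ finite, set
$$\partial_KS=\{x\in S\mid c_x(\mathbf 1_{K\setminus S})=1\}.$$
Monotonicity of the constraints gives two facts about any configuration $\xi\le\mathbf 1_K$.

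- **(F1)** If $x\in S\setminus\partial_KS$ and $\xi$ vanishes on $S-x$, then $c_x(\xi)=0$. So if $\partial_KS=\emptyset$, the indicator that the KCM vanishes on $S$ is constant in time.
- **(F2)** Let $C$ be a finite connected component of $\{x\in K\mid\xi_x=0\}$, with $\partial_KS\ne\emptyset$ for all nonempty $S\subset C$. Then $\tau_x(\xi)\le|C|$ on $C$, because each bootstrap step infects a new vertex of $C$.

Under (H), fact (F2) with $K=V$ gives
$$\psi_{\mu_p}(m)\le(e\Delta(1-p))^m,\qquad m\in\mathbb N.\tag{4.2}$$

We call $x$ an *old zero* at time $t$ if $\eta_x(s)=0$ for all $s\le t$. We call it a *new zero* if $\eta_x(t)=0$ and it is not old. Let $Z_x(t)$ indicate that $x$ is a new zero, and put $Z_S=\prod_{x\in S}Z_x$.

In the rest of this section $q\ge q_0$, the initial configuration $\xi$ is arbitrary, and only the clocks in a finite set $\Lambda$ ring. By (4.1), the bounds pass to the full process as $\Lambda\uparrow V$.

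### 4.2 Heaps

We define a random word $w(t)$ in the alphabet $\Lambda$, with $w(0)$ empty.

- A 0-ring at $x$, legal or not, appends the letter $x$.
- A 1-ring at $x$ deletes the last occurrence of $x$, provided that no neighbour of $x$ occurs later in the word.

We write $(x,s)$ for the letter appended at $x$ at time $s$. Whether it is present at time $t$ depends only on the rings in $(s,t]$.

**Lemma 4.2.** *If $x$ is a new zero at time $t$ and last flipped at time $s$, then $(x,s)$ is present in $w(t)$.*

*Proof.* We use induction over the rings. Suppose that $x$ flipped to 0 at time $s$ and stayed 0 on $[s,r)$, and that a 1-ring at time $r$ deletes $(x,s)$. Then no neighbour of $x$ has a later letter. By induction, every neighbour that was 1 at time $s$ is 1 at time $r^-$. The ring at time $s$ was legal, so the ring at time $r$ is legal too, and $x$ flips to 1. $\square$

**Lemma 4.3.** *For all finite $S$ and all $t\geq0$, we have $\mathbb E[Z_S(t)]\le(16\Delta)^{-|S|}$.*

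*Proof.* We may assume $S\subset\Lambda$ and $q<1$. A *heap* is a word modulo exchanges of consecutive letters that are distinct and not adjacent in $G$. The heap of $w(t)$ is a Markov chain, which jumps from $H$ to $Hx$ at rate $\bar q$ and from $Hx$ to $H$ at rate $q$. It is reversible for the weights $\lambda^{|H|}$, where $\lambda=\bar q/q$.

Let $H_x$ be the number of letters $x$ in $H$. The Cartier–Foata identity [CF69; Vie86] states that, as formal power series,
$$\Xi_\Lambda(z):=\sum_H\prod_{x\in\Lambda}z_x^{H_x}=\frac1{I_\Lambda(z)},\qquad I_\Lambda(z):=\sum_{A\subset\Lambda\text{ independent}}\ \prod_{x\in A}(-z_x).$$
We recall the classical estimate on $I_\Lambda$ [She85; SS05]. If $|z_x|\le\lambda_*:=1/(e(\Delta+1))$ for all $x$, then
$$|I_\Lambda/I_{\Lambda-x}-1|\le1/(\Delta+1).\tag{4.3}$$
Indeed, $I_\Lambda=I_{\Lambda-x}-z_xI_{\Lambda\setminus N[x]}$, and by induction on $|\Lambda|$ we have $|I_{\Lambda\setminus N[x]}/I_{\Lambda-x}|\le(1+1/\Delta)^\Delta<e$. In particular $I_\Lambda$ does not vanish on this polydisc, so the series converges there.

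Since $\lambda\le\lambda_*$, the chain has the stationary law $\rho(H)=\lambda^{|H|}/\Xi_\Lambda(\lambda)$. Starting it from $\rho$ does not affect the letters appended after time 0. By Lemma 4.2, $\mathbb E[Z_S(t)]$ is therefore at most $\rho(H_x\ge1\text{ for all }x\in S)$.

Take $z=\lambda_*$ on $S$ and $z=\lambda$ elsewhere. Using $\Xi_\Lambda(\lambda)\ge\Xi_{\Lambda\setminus S}(z)$ and (4.3), we obtain
$$\mathbb E[Z_S(t)]\le\Big(\frac\lambda{\lambda_*}\Big)^{|S|}\frac{\Xi_\Lambda(z)}{\Xi_{\Lambda\setminus S}(z)}\le\Big(\frac{\lambda}{\lambda_*}\Big(1+\frac1\Delta\Big)\Big)^{|S|}\le(7\Delta\bar q)^{|S|}.$$
Finally, $7\Delta\bar q\le1/(16\Delta)$. $\square$

### 4.3 Lifetime of old zeros

**Lemma 4.4.** *Suppose that $\tau_x=\tau_x(\xi)$ is finite and that $\Lambda$ contains the ball of radius $\tau_x$ around $x$. Then*
$$\phi_x(t):=\mathbb P[x\text{ is an old zero at time }t]\le(5\Delta)^{\tau_x}e^{-t/4}.$$

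*Proof.* Write $h(t)=e^{-qt}$ and let $*$ denote convolution on $[0,\infty)$. Since $q\geq3/4$, we have $\int_0^\infty e^{t/4}h(t)\,dt\le2$.

Let $g(t)$ be the maximum over $y\in\Lambda$ of the probability that a letter $y$ placed at time 0 is present at time $t$. If it is present, then either $y$ has no 1-ring in $(0,t]$, or there is a last one, at some time $r$. In the second case there is a letter $(z,b)$, with $z\in N[y]$ and $0<b<r$, such that:

- the original letter is present at time $b^-$;
- $(z,b)$ is present at time $r^-$;
- $y$ has no 1-ring in $(r,t]$.

These three events depend on disjoint time intervals. Bounding the probability by the expected number of such pairs of rings (Mecke's formula) gives
$$g\le h+(\Delta+1)\bar q\;g*g*h.$$
Hence $M_T=\int_0^Te^{t/4}g(t)\,dt$ satisfies $M_T\le2+2(\Delta+1)\bar qM_T^2$. As $18(\Delta+1)\bar q<1$, the continuous function $T\mapsto M_T$ never reaches 3.

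If $\tau_x=0$, then $\phi_x=0$. Otherwise let $W=\{y\in N(x)\mid\tau_y<\tau_x\}$, so that $c_x(\mathbf 1_W)=1$. Suppose that $x$ is old at time $t$ and that its last 1-ring before $t$ is at time $r$. This ring is illegal, so some $y\in W$ is a zero at time $r^-$. Either $y$ is old, or by Lemma 4.2 a letter $(y,b)$ is present at time $r^-$, while $x$ was old at time $b^-$. As above,
$$\phi_x\le h+\sum_{y\in W}\phi_y*h+\Delta\bar q\;\phi_x*g*h.$$
Thus $R_x=\int_0^Te^{t/4}\phi_x(t)\,dt$ satisfies $R_x\le2+2\sum_{y\in W}R_y+6\Delta\bar qR_x$, whence $R_x\le4+4\sum_{y\in W}R_y$. Induction on $\tau_x$ gives $1+R_x\le(5\Delta)^{\tau_x}$. Since $\phi_x$ is nonincreasing, $e^{T/4}\phi_x(T)\le1+R_x$. $\square$

## 5 Coupling

Let $q\ge q_0$ and let $K$ be closed. Let $\eta$ and $\eta'$ be driven by the same rings and marks, starting from possibly random configurations that vanish outside $K$. Both then vanish outside $K$ at all times. For $y\in K$, let $\varphi_y(t)$ be the probability that $y$ is an old zero at time $t$ in at least one of the two processes.

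**Proposition 5.1.**

*(i) There are $a\in(0,1)$ and $C<\infty$, depending only on $\Delta$, such that for all $x$ and $t$,*
$$\mathbb P[\eta_x(t)\ne\eta'_x(t)]\le C\Big(e^{-t/4}+\sup_{y\in K}\varphi_y(t/2)^a\Big).$$

*(ii) If $\varphi_y(t)\to0$ for every $y\in K$, then $\mathbb P[\eta_x(t)\ne\eta'_x(t)]\to0$ for every $x$.*

*Proof.* For finite $S\subset K$, let $D_S(t)=\mathbb E|Z_S(t)-Z'_S(t)|$, so that $D_\emptyset=0$. For $x\in K$,
$$\mathbb P[\eta_x(t)\ne\eta'_x(t)]\le D_{\{x\}}(t)+\varphi_x(t),$$
so it suffices to estimate $D_S$. By (F1), only rings in $\partial_KS$ can change $Z_S$ or $Z'_S$. In particular, $D_S\equiv0$ if $\partial_KS=\emptyset$.

Consider a ring at $x\in\partial_KS$, and let $m$ indicate that its mark is 0. Let $E_x$ be the event that, just before the ring, some vertex of $N[x]\cap K$ is an old zero in one of the processes. On $E_x$ we bound the new value of $|Z_S-Z_S'|$ by $Z_{S-x}+Z'_{S-x}$.

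Off $E_x$ we compute the new value exactly. Put $Y_x=(N(x)\cap K)\setminus S$, and for $v\in\{0,1\}^{Y_x}$ define $B(v)=1-c_x(\mathbf 1_{K\setminus S}-v)$. Then $B(0)=0$, because $x\in\partial_KS$. Consequently
$$(1-c_x(\eta))Z_S=B\big((Z_{S+y})_{y\in Y_x}\big),\qquad(1-c_x(\eta))Z_{S-x}=B\big((Z_{S-x+y})_{y\in Y_x}\big).$$
The new value of $Z_S$ is $Z_{S-x}[m+(1-c_x(\eta))(Z_x-m)]$, which equals
$$mZ_{S-x}+B\big((Z_{S+y})_y\big)-mB\big((Z_{S-x+y})_y\big).$$
The same formula holds for $Z'_S$. Since $|B(v)-B(v')|\le\sum_y|v_y-v'_y|$, we obtain
$$\frac{d}{dt}D_S\le\sum_{x\in\partial_KS}\Big[-D_S+\bar qD_{S-x}+\sum_{y\in Y_x}\big(D_{S+y}+\bar qD_{S-x+y}\big)\Big]+\sum_{x\in S}\mathbb E\big[\mathbb 1_{E_x}(Z_{S-x}+Z'_{S-x})\big].\tag{5.1}$$

Let $\theta=1/(4\Delta)$. Put $u_S=D_S/\theta^{|S|}$ and $U=\sup_Su_S$. By Lemma 4.3, $U\le1$. We also have
$$\bar q/\theta+\Delta\theta+\Delta\bar q=\tfrac14+5\Delta\bar q\le\tfrac12.\tag{5.2}$$
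Define $a$ by $(\theta/4)^{1-a}=\theta/2$. By Lemma 4.3, the last sum in (5.1) is at most
$$2\sum_{x\in S}\min\big\{\mathbb P[E_x],(\theta/4)^{|S|-1}\big\}\le2|S|(\theta/2)^{|S|-1}\max_{x\in S}\mathbb P[E_x]^a\le\theta^{|S|}e_S(t),$$
where $e_S(t)=8\Delta(\Delta+1)\max\{\varphi_y(t)^a\mid y\in K,\ \mathrm{dist}(y,S)\le1\}$. Hence, if $b=|\partial_KS|\ge1$,
$$\frac{d}{dt}u_S\le-b\,u_S+\frac b2U+e_S.\tag{5.3}$$

For (i), fix $t$ and let $M=\sup_Se_S(t/2)$. Then $e_S(s)\le M$ for $s\ge t/2$. The function $F(s)=e^{-(s-t/2)/2}+2M$ satisfies $F'\ge-\frac b2F+M$ and $F(t/2)\ge1$. Let $\kappa=\sup_{s\ge t/2}(U(s)-F(s))^+\leq1$. By (5.3),
$$(u_S-F)'\le-b(u_S-F)+\tfrac b2\kappa,$$
so $u_S-F\le\kappa/2$ on $[t/2,\infty)$ for every $S$. Thus $\kappa=0$ and $U(t)\le e^{-t/4}+2M$.

For (ii), let $\bar U=\sup_S\limsup_{t\to\infty}u_S(t)\leq1$. For each fixed $S$, inequality (5.1) involves finitely many sets, and $e_S(t)\to0$. Together with (5.2), this gives $\limsup_tu_S(t)\le\bar U/2$. So $\bar U=0$. $\square$

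## 6 Proofs of the main results

*Proof of Theorem 2.3.* Start from $\mathbf 1_K$ and let only the clocks in a finite set $\Lambda$ ring. This is a finite reversible chain, so its law converges to a reversible measure $\pi_{K,\Lambda}$. Let $\pi_K$ be a weak limit point of these measures as $\Lambda\uparrow V$. Detailed balance passes to the limit, so $\pi_K$ is reversible for the KCM.

In the finite chain, every zero in $K$ is new. By Lemma 4.3 and (F1), the $\pi_K$-probability of vanishing on a finite set $S\subset K$ is at most $(16\Delta)^{-|S|}$, and it is zero if $\partial_KS=\emptyset$ and $S\neq\emptyset$. Since $e<16$, all components of zeros in $K$ are $\pi_K$-almost surely finite. By (F2), $\pi_K$-almost every configuration has closure $K$.

Now let $[\xi]=K$ and couple $\eta^\xi$ with $\eta^{\pi_K}$. By Lemma 4.4 and dominated convergence, $\varphi_y(t)\to0$ for every $y\in K$. Proposition 5.1(ii) shows that the law of $\eta^\xi(t)$ converges to $\pi_K$.

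It follows that any stationary measure $\nu$ equals $\int\pi_{[\xi]}\,\nu(d\xi)$. Under (H), the stationary measure $\mu_q$ has closure $V$ almost surely by (4.2), so $\mu_q=\pi_V$. $\square$

*Proof of Theorem 2.4.* Couple $\eta^\nu$ with $\eta^{\mu_q}$, and take $K=V$. With $s=t/(8\log(5\Delta))$, Lemma 4.4 gives
$$\varphi_y(t)\le\psi_\nu(s)+\psi_{\mu_q}(s)+2e^{-t/8}.$$
Inequality (2.2) now follows from (4.2), Proposition 5.1(i) and a union bound over $\mathrm{supp}f$. In particular, exponential decay of $\psi_\nu$ implies (2.1).

Conversely, assume (2.1). Let $1\le m\le k$ be integers and $t=k/(e^2\Delta)$. Suppose that $\tau_x(\xi)>k+m$. Applying (F2) after $k$ bootstrap steps, we see that the component of $x$ in $\{y\mid\tau_y(\xi)>k\}$ has more than $m$ vertices. Choose in it a connected set $S\ni x$ of size $m$.

By Lemma 4.1 and (4.1), $\eta^\xi(t)$ vanishes on $S$ with probability at least $1-me^{-k}\ge\frac12$. We apply (2.1) to the indicator of vanishing on each connected $m$-set containing $x$, and get
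$$\tfrac12\,\nu(\tau_x>k+m)\le(e\Delta)^m\big(\bar q^{\,m}+\gamma^{-1}me^{-\gamma t}\big).$$
For $m=\lceil\beta k\rceil$ with $\beta>0$ small, the right-hand side decays exponentially in $k$. $\square$

*Proof of Corollary 2.5.* If $S$ is stable, then by (F1) the process $\eta^{\mu_p}(t)$ vanishes on $S$ with probability $(1-p)^{|S|}$ for every $t$. Also, $S$ is never infected if it is initially zero. This gives the first assertion. The rest follows from (4.2), Theorems 2.3 and 2.4, and the monotonicity of $\psi_{\mu_p}$ in $p$. $\square$

*Proof of Theorem 2.6.* We use a Peierls argument with a counting step similar to those in [BPP06] and in the history graphs of [DG25]. We also use Finner's inequality [Fin92] in the following form. Suppose that events $A_i$ are determined by independent random variables, and that each variable enters at most $r$ of them. Then $\mathbb P[\bigcap_iA_i]\le\prod_i\mathbb P[A_i]^{1/r}$.

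Since $\Phi_E\ge d-2k$, each finite set $S$ spans at most $k|S|$ edges. By Hall's theorem, $G$ has an orientation with in-degrees at most $k$. We call out-neighbours *children*. Each vertex has at least $d-k$ children and is a child of at most $k$ vertices.

Let $A$ be a large constant depending only on $k$. Set $T=A\log d$ and $\varepsilon^2=8T/d$, so that $\varepsilon d\ge16k$. Let $p,q\ge j/d+\varepsilon$. Couple $\eta^{\mu_p}$ and $\eta^{\mu_q}$ through the same rings, with monotonically coupled initial configurations whose minimum is $\zeta(0)\sim\mu_{p\wedge q}$. Put $J_0=\emptyset$ and $J_n=((n-1)T,nT]$ for $n\geq1$.

We call a pair $(x,n)$ with $n\geq1$ a *box*. It is *bad* if $x$ has no ring in $J_n$, or has a ring there that is illegal in at least one process. Two distinct boxes are adjacent if their vertices are equal or adjacent and their time indices differ by at most 1. Each box has at most $3d+2$ neighbours.

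*Step 1: noise.* For $t\in J_n$, let $\zeta_y(t)$ be the mark of the last ring of $y$ in $J_{n-1}\cup J_n$ before $t$. If there is no such ring, set $\zeta_y(t)=\zeta_y(0)$ for $n=1$, and $\zeta_y(t)=0$ for $n\geq2$. Call $(x,n)$ *noisy* if $x$ has no ring in $J_n$, or if at some ring $t\in J_n$ of $x$,
$$\sum_{y\text{ child of }x}\zeta_y(t)<j+\varepsilon d/4.$$
For fixed $t$, the summands are independent, with total mean at least $(d-k)(j/d+\varepsilon-1/d)\ge j+\varepsilon d/2$. By Hoeffding's inequality, a box is noisy with probability at most $e^{-T}+Te^{-\varepsilon^2d/8}\le d^{-A/2}$. The rings of one vertex in one interval enter at most $2k+1$ of these events, and the same holds for an initial value.

*Step 2: bad boxes require noise.* Let $(x,n)$ be bad and not noisy, and consider its first illegal ring, at time $t$. In one of the processes, at least $\varepsilon d/4$ children $y$ are 0 although $\zeta_y(t)=1$. Each of them has an illegal ring in $J_{n-1}\cup J_n$ before $t$.

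Starting from any finite connected set of bad boxes, add these boxes of children repeatedly. The times of first illegal rings decrease along the way, so by (4.1) we end with a finite connected set $\mathscr U$ of bad boxes. A box is required by at most $2k$ others. Hence at most $8k|\mathscr U|/(\varepsilon d)\le|\mathscr U|/2$ boxes of $\mathscr U$ are not noisy.

By Finner's inequality, the probability that a given box lies in a connected set of $m$ boxes, at least half of them noisy, is at most
$$\big(2e(3d+2)\big)^m d^{-Am/(8k+4)}\le e^{-m}.\tag{6.1}$$

*Step 3: disagreements.* Suppose that the processes disagree at a vertex $x$ at a time $t\in J_N$, with $N\ge2$. The last ring of $x$ before $t$, if there is one, was not legal in both. Just before that ring, they disagreed at some vertex of $N[x]$. We iterate this, and also collect the boxes without rings that we cross.

This produces a connected set of bad boxes that contains $(x,N)$ or $(x,N-1)$ and a box with time index 1. By Step 2 and (6.1), the probability of disagreement is at most $2\sum_{m\ge N-1}e^{-m}$. This proves (2.1).

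*Step 4: the bound on $q_c$.* Let $0\le p\le j/d-\varepsilon$. Now call a vertex noisy if more than $j-\varepsilon d/2$ of its children are initially 1. This has probability at most $e^{-\varepsilon^2d/2}=d^{-4A}$.

A vertex $x$ that is not noisy and has $0<\tau_x<\infty$ has at least $\varepsilon d/2-k\ge\varepsilon d/4$ children $y$ with $0<\tau_y<\tau_x$. As in Step 2, every $x$ with $0<\tau_x<\infty$ therefore lies in a finite connected set of which at least half is noisy. Hence
$$\mu_p(\tau_x<\infty)\le p+\sum_{m\ge1}(2ed)^md^{-2Am/k}\le p+\frac1d<1.\qquad\square$$

*Proof of Theorem 2.7(a).* Take the 3-regular tree with a root $o$. For every $k\geq1$, join each vertex at distance $2^k$ from $o$ to the roots of two new rooted trees in which every vertex has 11 children. The resulting tree has degrees between 3 and 12. Every vertex has at least two neighbours farther from $o$, so $j=2$ is $\omega$-good.

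Let $p\ge\frac14$, and let $u_n$ be the probability that a vertex of an added tree is uninfected at time $n$ when every vertex uses only its children. Then $u_0\le\frac34$ and $u_{n+1}\le11u_n^{10}$. Since $11(3/4)^9<1$, we get $u_n\to0$. So almost surely all added trees are infected, then all the spheres of radius $2^k$, and then all vertices inside them. Thus $q_c\le\frac14$.

Let $p<\frac12$. In the 3-regular tree, a given vertex lies with positive probability on a doubly infinite path of zeros, and such a path is never infected. Our graph contains arbitrarily large balls of the 3-regular tree, so $\inf_n\psi_{\mu_p}(n)>0$. Thus $\tilde q_c\ge\frac12$. By Corollary 2.5, (2.1) fails for $p\in(\frac14,\frac12)$ and $q\ge q_0$. $\square$

*Proof of Theorem 2.7(b).* The idea is that a partial relaxation can *lower* the density of some sites, although $q>p$. This jams the system before the relaxation can be completed. Let $\varepsilon=\min\{p(1-q),q-p\}/100$.

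*Step 1: a finite chain.* Consider a site $x$ and a finite set of sites $Y$. Call $Y$ *dense* if at least $\frac{p+q}2|Y|$ of its sites are 1. Let $x$ be updated when $Y$ is dense, and let the sites of $Y$ be updated when $x$ is 1.

The set $\mathcal E=\{x\text{ is }1\}\cup\{Y\text{ is dense}\}$ is a communicating class, and all other states are frozen. Starting from $\mu_p$, the probability $g(s)$ that $x$ is 1 at time $s$ is therefore at most $\mu_p(\mathcal E)$, and it converges to $q\mu_p(\mathcal E)/\mu_q(\mathcal E)$. As $|Y|\to\infty$, we have $\mu_p(\mathcal E)\to p$ and $\mu_q(\mathcal E)\to1$. So we can fix $Y$ and $s_0>0$ such that
$$g(s)\le p+\varepsilon\ \text{ for all }s,\qquad g(s)\le pq+\varepsilon\ \text{ for }s\ge s_0.\tag{6.2}$$
Next we fix a finite set $W$ so large that unconstrained spins on $W$, started from $\mu_p$, are simultaneously 1 at some time in $[0,s_0]$ with probability at most $0.1$.

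*Step 2: the model.* Orient the $(D+1)$-regular tree towards an end, so that every vertex has $D$ children. We will take $D$ large. Place at each vertex $v$ a *cell* $\{x_v\}\cup Y_v\cup W_v$, and join any two sites in the same cell or in adjacent cells. Define two increasing events:

- $\mathsf A_v$: at least $(p-2\varepsilon)D$ children $u$ of $v$ have $x_u$ equal to 1;
- $\mathsf B_v$: at least $D/2$ children $u$ of $v$ have $W_u$ identically 1.

The constraints are as follows:

- for the sites of $W_v$: $\mathsf A_v$ holds;
- for $x_v$: $\mathsf A_v$ holds and $Y_v$ is dense;
- for the sites of $Y_v$: $\mathsf A_v$ holds, and $x_v$ is 1 or $\mathsf B_v$ holds.

No cell is influenced by its parent. So for both the KCM and Bootstrap Percolation, the subtrees of the children of $v$ evolve as independent copies, independently of the initial state and the clocks of the cell $v$.

*Step 3: $\tilde q_c\le p-\varepsilon$.* Start Bootstrap Percolation from $\mu_{p-\varepsilon}$, and let $u_k$ be the probability that a cell is not fully infected at time $3+2k$. With probability tending to 1 as $D\to\infty$, $\mathsf A_v$ holds at time 0 and $\mathsf B_v$ holds at time 1. Once both hold, the cell is fully infected within two steps. So $u_0\to0$ as $D\to\infty$.

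Put $\kappa=\min\{1-p,\frac12\}$. Both events hold as soon as fewer than $\kappa D$ children are not fully infected. For large $D$, induction gives $u_{k+1}\le2^Du_k^{\kappa D}\le u_k/2$.

*Step 4: a barrier.* Start the KCM from $\mu_p$, and let $\alpha(t)$ be the probability that $x_v$ is 1 at time $t$. We claim that
$$\alpha(t)>p-4\varepsilon\qquad\text{for all }t.\tag{6.3}$$
Suppose that this fails at time $t$. Let $F_0$ be the set of $v$ such that $x_v$ is 0 at that time. Let $F_{k+1}$ be the set of $v\in F_0$ with more than $(1-p+2\varepsilon)D$ children in $F_k$. If $\mathbb P[v\in F_k]\ge1-p+3\varepsilon$, then Hoeffding's inequality gives, for large $D$,
$$\mathbb P[v\in F_{k+1}]\ge1-p+4\varepsilon-e^{-2\varepsilon^2D}\ge1-p+3\varepsilon.$$
So the decreasing sets $F_k$ have nonempty intersection with positive probability. For $v$ in this intersection, $\mathsf A_v$ never holds in Bootstrap Percolation from $\eta(t)$, so $x_v\notin[\eta(t)]$. This contradicts Step 3 and Lemma 4.1.

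*Step 5: conclusion.* Let $\Theta_v(t)$ be the total time in $[0,t]$ during which $\mathsf A_v$ holds. Set
$$\rho(t)=\mathbb P[\Theta_v(t)\ge s_0],\qquad\beta(t)=\mathbb P[\mathsf B_v\text{ holds at some time in }[0,t]].$$
Condition on the trajectories of the descendants of $v$. As long as $\mathsf B_v$ has not occurred, $(x_v,Y_v)$ is the chain of Step 1 run for time $\Theta_v(t)$. By (6.2),
$$\alpha(t)\le p+\varepsilon-100\varepsilon\rho(t)+\beta(t).\tag{6.4}$$
If $\beta(t)\le\varepsilon$, then (6.3) and (6.4) give $\rho(t)\le0.06$.

Similarly, $W_v$ is the unconstrained chain run for time $\Theta_v(t)$. If $\rho(t)\le0.06$, each child $u$ has therefore had $W_u$ identically 1 by time $t$ with probability at most $0.16$, independently of the other children. In that case $\beta(t)\le e^{-D/5}\le\varepsilon/2$ for large $D$.

Since $\rho(0)=0$ and $\beta$ is continuous, these two implications give $\beta(t)\le\varepsilon/2$ for all $t$. By (6.4), $\alpha(t)\le p+2\varepsilon<q$ for all $t$. $\square$
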